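\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Reproducing subgroups]{Reproducing subgroups of $Sp(d,\R)$:\\ the amenable case and the full classification for $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to conjugation, all the connected Lie subgroups of $Sp(2,\R)$ that are reproducing for the metaplectic representation, with no assumption on their structure. For every $d$, we prove that a connected amenable subgroup of $Sp(d,\R)$ is reproducing if and only if it is nonunimodular and some point of phase space has a compact $\eps$-stabilizer. Amenability can be dropped exactly when $d\le2$. The conjecture of Alberti, Balletti, De Mari and De Vito, that reproducing groups are block triangular up to compact extensions, holds for $d\le2$ and fails for every $d\ge3$.
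\end{abstract}

\maketitle

\section{Introduction}
Wavelets, directional wavelets and shearlets can all be obtained by restricting the metaplectic representation $\mu$ to a subgroup of the symplectic group \cite{CDNT06,DD}. A Lie subgroup $G$ of $Sp(d,\R)$, with left Haar measure $dg$, is called \emph{reproducing} if there is an \emph{admissible vector}, that is, an $\eta\in L^2(\R^d)$ such that
\[
\|f\|^2=\int_G|\la f,\mu_g\eta\ra|^2\,dg\qquad\text{for all }f\in L^2(\R^d).
\]
The basic problem is to find these groups.

Previous work concentrates on the parabolic subgroup $Q$ of the matrices
\[
g(\sigma,h)=\begin{bmatrix}h&0\\ \sigma h&{}^th^{-1}\end{bmatrix},\qquad \sigma={}^t\sigma,\quad h\in GL(d,\R),
\]
and within it on the class $\cE$ of the semidirect products $\Sigma\rtimes H$, where $\sigma$ runs over a nonzero vector space $\Sigma$ and $h$ over a nontrivial connected group $H$. For $d=2$ and $\dim\Sigma\le2$, Alberti, Balletti, De Mari and De Vito classified the groups of $\cE$ up to conjugation \cite[Theorem~2.1]{I}. The reproducing ones and their admissible vectors were determined in \cite{II}; see also \cite{BNP,CT,DDV}. For general $d$, De Mari and De Vito \cite{DD} gave necessary conditions for a group in $\cE$ to be reproducing. These are sufficient when $H$ acts on $\Sigma^*$ with locally closed orbits and compact stabilizers. Groups that involve phase space translations are studied in \cite{DN,FR}.

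This theory needs the semidirect product structure. It does not reach the other subgroups of $Q$, nor the groups outside $Q$. About the latter, it is conjectured in \cite{I} that a connected reproducing group can always be conjugated into $Q$, up to extensions by compact factors.

Here we remove the hypothesis $G\in\cE$. For $d=2$ we give the complete list of connected reproducing groups. Besides those of \cite{I,II}, it contains thirteen isolated conjugacy classes and two one-parameter families. The list rests on a necessary and sufficient condition, valid for all connected amenable groups in every dimension, which involves only the modular function and the linear action on phase space. One would like the same condition to work for all connected groups. We show that it does for $d\le2$, and that for $d\ge3$ no condition of this kind can exist. We also decide the conjecture in every dimension. We do not obtain a complete criterion for nonamenable groups when $d\ge3$, and we do not describe the sets of admissible vectors.

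Several ideas come from elsewhere. The $\eps$-stabilizers were used for dilation groups by Laugesen, Weaver, Weiss and Wilson \cite{LWWW}. Our use of the orbit method parallels the argument of Currey and Oussa for monomial representations \cite{CO}, with the restriction formula of Lipsman and Fujiwara \cite{Li,Fu} in place of the induction formula. Unimodular groups in $\cE$ are excluded in \cite{DD} by a dilation that normalizes the group. In general there is no such dilation, and we dilate Weyl symbols instead. Finally, the subalgebras of $\f{so}(3,2)\simeq\f{sp}(2,\R)$ were classified by Patera, Sharp, Winternitz and Zassenhaus \cite{PSWZ}. We give a short independent derivation of the part that we need. What is new for $d=2$ is the determination of the reproducing groups among all of them.

\section{Setting and main results}
Lie subgroups carry their own Lie group topology and are not assumed to be closed. Lie algebras are denoted by gothic letters, and $\la\dots\ra$ also denotes linear span. We write $z=(x,\xi)$ for the points of the phase space $\R^{2d}$, $\omega$ for the symplectic form, and $N$ for the group of all $g(\sigma,I)$.

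A point $z\in\R^{2d}$ is \emph{proper} for $G$ if its $\eps$-stabilizer
\[
\{g\in G:|gz-z|\le\eps\}
\]
is compact for some $\eps>0$. Equivalently, every sequence $g_n\in G$ with $g_nz\to z$ has a subsequence that converges in $G$. We call $G_2$ a \emph{compact extension} of $G_1$ if $G_1$ is a closed normal subgroup of $G_2$ and $G_2/G_1$ is compact. A connected Lie subgroup is \emph{split} if it is triangular in some basis of $\R^{2d}$.

A connected Lie group is amenable if and only if its Levi factor is compact; in particular, solvable groups are amenable. To each closed connected amenable $G\subset Sp(d,\R)$, Lemma~\ref{shadow} attaches a split group $S$, its \emph{shadow}, and a compact group $K$ normalizing $G$, such that $GK=S\rtimes K$.

For $d=2$ we use the following elements of $\f{sp}(2,\R)$, given by their action on $z=(x_1,x_2,\xi_1,\xi_2)$. Here $b\in\R$.
\begin{align*}
Xz&=(0,-x_1,\xi_2,0), & D_bz&=(-x_1,-bx_2,\xi_1,b\xi_2),\\
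Yz&=(0,0,0,x_2), & D_\infty z&=(0,-x_2,0,\xi_2),\\
Zz&=(0,0,x_2,x_1), & \Theta z&=(x_2,-x_1,\xi_2,-\xi_1),\\
Cz&=(0,0,x_1,0), & Rz&=(0,-\xi_2,0,x_2).
\end{align*}
Thus $\f n=\la Y,Z,C\ra$. We put $\f a=\la D_0,D_\infty\ra$. Each entry $\f c$ in the columns A, B, C of Table~\ref{list} stands for the Lie algebra $\f u\oplus\f c$, with $\f u$ taken from the same row. Entries are separated by semicolons, and a matrix stands for the line that it spans.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{r|l|l|l|l}
&\f u&\text{A}&\text{B}&\text{C}\\ \hline
1&\la C\ra&D_b\ (b\ge0);\ D_1+X;\ \f a&D_0\pm Y;\ D_0+\beta R;\ \la D_0,R\ra&D_\infty;\ R\\
2&\la C+Y\ra&D_1+\alpha\Theta;\ \la D_1,\Theta\ra&&\Theta\\
3&\la Z\ra&D_b\ (-1<b\le1);\ \f a&D_0\pm Y&D_{-1}\\
4&\la X+Y\ra&&D_{1/3}&\\ \hline
5&\la C-Y,Z\ra&D_1+\alpha\Theta;\ \la D_1,\Theta\ra&&\Theta;\ \Theta+C+Y\\
6&\la C,Y\ra&D_b\ (-1<b\le1);\ \f a&&D_{-1};\ D_{-1}+Z\\
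7&\la Z,C\ra&D_b\ (b\ne-3);\ D_\infty;\ D_1+X;\ \f a&D_0\pm Y&D_{-3}\\
8&\la X+Y,C\ra&&D_{1/3}&\\ \hline
9&\la X,Z,C\ra&D_b\ (b\ge0)&D_0\pm Y;\ D_0+\beta R;\ \la D_0,R\ra&D_\infty;\ R;\ \f a\\
10&\la X+Y,Z,C\ra&&D_{1/3}&
\end{array}
\]
\caption{The parameters are real, with $\alpha\ge0$ and $\beta\ne0$.}\label{list}
\end{table}

\begin{theorem}\label{main}
For a connected Lie subgroup $G$ of $Sp(2,\R)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is reproducing;
\item $G$ is nonunimodular and has a proper point;
\item $\f g$ is conjugate under $Sp(2,\R)$ to an algebra in column {\rm A} or {\rm B} of Table~\ref{list}.
\end{enumerate}
The groups of column {\rm A} are in $\cE$, and those of column {\rm B} have no conjugate in $\cE$. No two algebras of the table are conjugate. Together with the ten algebras $\f u$, they represent all the solvable subalgebras that contain a nonzero nilpotent matrix and no conjugate of $\f n$.
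\end{theorem}

The last sentence covers, in particular, all the groups classified in \cite[Theorem~2.1]{I}. The equivalence of (i) and (ii) extends to every dimension as follows.

\begin{theorem}\label{amen}
Let $d\ge1$. For a connected amenable Lie subgroup $G$ of $Sp(d,\R)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is reproducing;
\item $G$ is nonunimodular and has a proper point;
\item $G$ is closed and nonunimodular, and its shadow satisfies $\dim\f sz=\dim\f s$ for some $z\in\R^{2d}$.
\end{enumerate}
\end{theorem}

The last condition says that a matrix of linear forms in $z$ has independent columns at some point, so it can be checked by a finite computation. Our third result shows that amenability is needed, and decides the conjecture of \cite{I}.

\begin{theorem}\label{conj}
\begin{enumerate}[(a)]
\item Let $G\subset Sp(d,\R)$ be connected and reproducing. If $G$ is amenable, which is automatic for $d\le2$, then $G$ has a compact extension $S\rtimes K$, where $K$ is compact and $S$ is reproducing and conjugate to a subgroup of $Q$.
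\item For every $d\ge3$ there is a closed connected reproducing group that cannot be joined to any subgroup of $Q$ by a finite chain of closed subgroups of $Sp(d,\R)$ in which any two consecutive terms are conjugate or one is a compact extension of the other.
\item For every $d\ge3$ there are two closed connected nonunimodular subgroups of $Sp(d,\R)$, both with proper points, that are conjugate in $GL(2d,\R)$ and of which exactly one is reproducing.
\end{enumerate}
\end{theorem}

The three theorems are proved in Sections~\ref{sec:two}, \ref{sec:amen} and~\ref{sec:high}, respectively.

\section{Preliminary results}
In this section $d$ is arbitrary. We refer to \cite{Fo} for the metaplectic representation and the Weyl calculus. The operators $\mu_g$ are defined up to sign. They give a representation of the preimage $\widetilde G$ of $G$ in the metaplectic group, which we denote by $\mu|_G$. We write $\lambda$ for the left regular representation and $\infty\lambda$ for the sum of countably many copies of it.

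\subsection{Square-integrable groups}
We call $\eta$ a \emph{Bessel vector} if $V_\eta f(g)=\la f,\mu_g\eta\ra$ defines a bounded operator into $L^2(\widetilde G)$. We call $G$ \emph{square-integrable} if the Bessel vectors, which form a vector space, are dense.

\begin{lemma}\label{sq}
\begin{enumerate}[(a)]
\item $G$ is square-integrable if and only if $\mu|_G$ is contained in $\infty\lambda$.
\item A reproducing group is square-integrable. A nonunimodular square-integrable group is reproducing.
\item A square-integrable group is closed, and its closed subgroups are square-integrable.
\item Let $G_2$ be a compact extension of $G_1$. If one of them is square-integrable, or unimodular, then so is the other.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\eta_n$ be a dense sequence of Bessel vectors. For sufficiently small $c_n>0$, the map $f\mapsto(c_nV_{\eta_n}f)_n$ is a bounded injective intertwining operator into $\infty\lambda$. Its polar decomposition gives the embedding. Conversely, the finite sequences of functions in $C_c(\widetilde G)$ are Bessel vectors for $\infty\lambda$, and we may project them onto any subrepresentation. The same proof works with $G$ in place of $\widetilde G$ when $\mu$ lifts to a representation of $G$.

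(b) This follows from (a) and Proposition~\ref{app} in the appendix.

(c) By (a), the coefficients of $\mu|_G$ vanish at infinity. If $g_n\in G$ converges to $g$ in $Sp(d,\R)$, then $|\la\mu_{g_n}f,\mu_gf\ra|\to\|f\|^2$. So $g_n$ stays in a compact subset of $G$, and $g\in G$. The second claim holds because the restriction of $\lambda$ to a closed subgroup is a multiple of the regular representation of that subgroup.

(d) The modular function of $G_1$ is the restriction of that of $G_2$, and a compact group has no nontrivial positive character. This settles unimodularity. By Weil's formula,
\[
\int_{G_2}|\la f,\mu_g\eta\ra|^2dg=\int_{G_2/G_1}\int_{G_1}|\la\mu_g^{-1}f,\mu_h\eta\ra|^2\,dh\,d\dot g,
\]
so a Bessel vector for $G_1$ is one for $G_2$. The converse implication follows from (c).
\end{proof}

\subsection{Proper points and shadows}
\begin{lemma}\label{proper}
A group with a proper point is closed. If $G_2$ is a compact extension of $G_1$, the two groups have the same proper points.
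\end{lemma}
\begin{proof}
Let $z$ be proper for $G$ and let $g_n\in G$ converge in $Sp(d,\R)$. For a fixed large $m$ and all $n\ge m$, the elements $g_m^{-1}g_n$ lie in a compact $\eps$-stabilizer of $z$. Hence the limit is in $G$.

A proper point for $G_2$ is proper for every closed subgroup. Conversely, let $z$ be proper for $G_1$ and put $O=G_1z$. A closed ball around $z$ meets $O$ in a compact set, so $O$ is open in $\overline O$. Since $G_1$ is normal, $gO=G_1gz$ for $g\in G_2$, and therefore
\[
M:=\{g\in G_2:gz\in\overline O\}=\{g\in G_2:g\overline O\subset\overline O\}.
\]
Thus $M/G_1$ is a closed subsemigroup of a compact group, hence a group. For $g\in M$, the $G_1$-orbits $O$ and $gO$ are then both open and dense in $\overline O$, so they coincide.

Now let $g_n\in G_2$ and $g_nz\to z$. Along a subsequence, $g_n=k_nh_n$ with $h_n\in G_1$ and $k_n\to k$. Then $h_nz\to k^{-1}z$, so $k^{-1}\in M$ and $k^{-1}z=hz$ for some $h\in G_1$. Since $h^{-1}h_nz\to z$, a subsequence of $h_n$ converges.
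\end{proof}

A split group $S$ is closed and simply connected, has no nontrivial compact subgroup, and equals $\exp\f s$. It preserves a line $\ell$ and acts as a split group on $\ell^\perp/\ell$. By induction it preserves a maximal flag of isotropic subspaces. In particular, it is conjugate to a subgroup of $Q$.

\begin{lemma}\label{rank}
A point $z$ is proper for a split group $S$ if and only if $\dim\f sz=\dim\f s$.
\end{lemma}
\begin{proof}
The stabilizer of a proper point is compact, hence trivial. For the converse, take an invariant complete flag $\R^{2d}=V_0\supset\dots\supset V_{2d}=0$ and put $S_j=\{g\in S:gz\in z+V_j\}$. If $A\in\f s$ and $e^A\in S_j$, then $Az\in V_j$, because $(e^t-1)/t$ has no real zeros. Hence each $S_j$ is connected, and $S_{2d}$ is trivial by hypothesis.

The group $S_j$ acts on the affine line $(z+V_j)/V_{j+1}$. The orbit of $z$ is a point or an open interval, so it is homeomorphic to $S_j/S_{j+1}$. Thus, if $g_n\in S_j$ and $g_nz\to z$, we can write $g_n=e_nh_n$ with $e_n\to I$ and $h_n\in S_{j+1}$, and again $h_nz\to z$. Starting from $S_0=S$ and iterating, we see that $g_nz\to z$ implies $g_n\to I$.
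\end{proof}

\begin{lemma}\label{shadow}
Let $G\subset Sp(d,\R)$ be closed, connected and amenable. There are a compact group $K$ and a split group $S$ in $Sp(d,\R)$ such that $GK=S\rtimes K$ is a compact extension of both $G$ and $S$.
\end{lemma}
\begin{proof}
Let $G'$ be the identity component of the real Zariski closure of $G$. Then $[\f g',\f g']=[\f g,\f g]$ \cite[\S7]{Bo}. So $G$ is normal in $G'$, and $G'$ has a compact Levi factor. By \cite{Mo}, $G'$ is the semidirect product of its unipotent radical $U$ and a reductive group. The latter must be of the form $A\times K$, with $K$ compact and connected and $A$ connected and diagonalizable over $\R$. Hence $G'=UA\rtimes K$ with $UA$ split. The group $GK$ is closed and connected and contains $K$. Therefore $GK=S\rtimes K$, where $S=GK\cap UA$ is connected because it is homeomorphic to $GK/K$.
\end{proof}

Concretely, $\f s$ is the projection of $\f g$ to the Lie algebra of $UA$ along $\f k$.

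\subsection{Unimodular groups}
If $a$ is a real Schwartz function on $\R^{2d}$, its Weyl quantization $\Op(a)$ is self-adjoint and of trace class, and
\begin{equation}\label{weyl}
\tr\Op(a)=\int a,\qquad \tr\bigl(\mu_g\Op(a)\mu_g^{-1}\Op(a)\bigr)=\la a\circ g,a\ra_{L^2(\R^{2d})}.
\end{equation}
Put $a_r(z)=a(z/r)$ and $\gamma(z)=e^{-2\pi|z|^2}$. By Mehler's formula, for $r>1$ the operator $\Op(\gamma_r)$ is diagonal in the Hermite basis, with strictly positive eigenvalues.

\begin{lemma}\label{scale}
Let $G$ be unimodular, and let $a$ be a real Schwartz function such that $\int a\ne0$ and $\int_G|\la a\circ g,a\ra|\,dg<\infty$. If $G$ is amenable, or if $a=\gamma$, then $G$ is not reproducing.
\end{lemma}
\begin{proof}
Suppose that $\eta$ is admissible. Let $T=\Op(a_r)$ with $r>1$, and write $\alpha_gT=\mu_gT\mu_g^{-1}$. We claim that
\begin{equation}\label{cs}
(\tr T)^2\le\|\eta\|^2\,m,\qquad\text{where }m=\int_G|\tr(\alpha_gT\cdot T)|\,dg<\infty.
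\end{equation}
By \eqref{weyl}, the left side is a positive multiple of $r^{4d}$ and the right side is a finite multiple of $r^{2d}$. So \eqref{cs} gives a contradiction as $r\to\infty$.

Suppose first that $G$ is amenable. Being unimodular, it has a right F\o lner sequence of compact sets $F_n$. For a Hilbert--Schmidt operator $A$ put $A_n=|F_n|^{-1/2}\int_{F_n}\alpha_gA\,dg$. In the Hilbert--Schmidt inner product,
\[
\la A_n,B_n\ra=\int_G\frac{|F_n\cap F_ng^{-1}|}{|F_n|}\,\la\alpha_gA,B\ra\,dg\longrightarrow\int_G\la\alpha_gA,B\ra\,dg
\]
whenever the last integral converges absolutely. Let $P=\la\,\cdot\,,\eta\ra\eta$. If $B$ is self-adjoint and of trace class, then diagonalizing $B$ shows that $\la\alpha_gP,B\ra=\la B\mu_g\eta,\mu_g\eta\ra$ is integrable, with integral $\tr B$. Passing to the limit in $|\la P_n,T_n\ra|^2\le\la P_n,P_n\ra\la T_n,T_n\ra$ gives \eqref{cs}.

Suppose now that $a=\gamma$. Then $T=\sum_j\la\,\cdot\,,f_j\ra f_j$, where the $f_j$ are nonzero multiples of the Hermite functions. The quadratic form
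\[
q(f)=\sum_j\int_G|\la f,\mu_gf_j\ra|^2\,dg
\]
is $G$-invariant and lower semicontinuous. It is densely defined because $\sum_jq(f_j)=m$. So $q(f)=\|E^{1/2}f\|^2$ for a positive self-adjoint $E$ commuting with $\mu(G)$. If $B$ is bounded, self-adjoint and commutes with $\mu(G)$, the substitution $g\mapsto g^{-1}$ and admissibility give
\[
q(B\eta)=\sum_j\int_G|\la Bf_j,\mu_g\eta\ra|^2\,dg=\sum_j\|Bf_j\|^2.
\]
In particular $q(\eta)=\tr T$. With $E_n=\min(E,n)$ and $B=E_n^{1/2}$ we get
\[
\|E_n\eta\|^2\le q(E_n^{1/2}\eta)=\sum_j\|E_n^{1/2}f_j\|^2\le m.
\]
Hence $\tr T=\lim\la E_n\eta,\eta\ra\le m^{1/2}\|\eta\|$, which is \eqref{cs}.
\end{proof}

\begin{prop}\label{gauss}
If $\int_G\det(I+{}^tgg)^{-1/2}\,dg<\infty$, then $G$ is square-integrable, and it is reproducing if and only if it is nonunimodular.
\end{prop}
\begin{proof}
We have $\la\gamma\circ g,\gamma\ra=2^{-d}\det(I+{}^tgg)^{-1/2}$. Applying \eqref{weyl} to $\gamma_2$ shows that $\la h',\mu_gh\ra$ is square-integrable for all Hermite functions $h,h'$. So $V_h$, on its maximal domain, is a closed and densely defined intertwining operator. The spectral projections $p_n=1_{[0,n]}(V_h^*V_h)$ commute with $\mu(G)$, the operators $V_{p_nh}=V_hp_n$ are bounded, and $p_nh\to h$. Thus $G$ is square-integrable. Now apply Lemmas~\ref{sq}(b) and~\ref{scale}.
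\end{proof}

\section{Amenable groups}\label{sec:amen}
We use two results from the orbit method. Let $E$ be a simply connected, completely solvable Lie group and $F$ a closed connected subgroup. Both are of type~I, and the Kirillov--Bernat map identifies $\widehat F$ with $\f f^*/F$ as a Borel space.
\begin{enumerate}[(O1)]
\item The Plancherel measure class of $F$ is the image of the Lebesgue measure class of $\f f^*$ \cite{DR}.
\item Let $\pi\in\widehat E$ have coadjoint orbit $\Omega$, and let $p:\Omega\to\f f^*/F$ be induced by restriction. The spectral measure class of $\pi|_F$ is the image under $p$ of the invariant measure class of $\Omega$. The multiplicity of $\tau\in\widehat F$ is, almost everywhere, the number of $F$-orbits in $p^{-1}(\tau)$ \cite{Li,Fu}.
\end{enumerate}

\begin{prop}\label{split}
A split group $S$ is square-integrable if and only if $\dim\f sz=\dim\f s$ for some $z\in\R^{2d}$.
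\end{prop}
\begin{proof}
Let $\mathbb H$ be the Heisenberg group, with Lie algebra $\R^{2d}\oplus\R c$ and $[z,w]=\omega(z,w)c$, and let $\rho$ be its Schr\"odinger representation. Since $S$ is simply connected, $\mu$ lifts to a representation of $S$. The group $E=\mathbb H\rtimes S$ is completely solvable, and $\pi(hs)=\rho(h)\mu_s$ is an irreducible representation of it. Let $\Omega$ be the coadjoint orbit of $\pi$.

All the elements of $\Omega$ take the same nonzero value $\kappa$ at $c$, so their restrictions to the Heisenberg algebra lie in the orbit of $\rho$. As $\pi|_{\mathbb H}=\rho$ has multiplicity one, (O2) shows that $\Omega$ is a single $\mathbb H$-orbit. Choose $\ell\in\Omega$ vanishing on $\R^{2d}$. The map $z\mapsto\operatorname{Ad}^*(\exp z)\ell$ is a bijection of $\R^{2d}$ onto $\Omega$ that carries Lebesgue measure to the invariant measure. For $A\in\f s$ we have $\operatorname{Ad}(\exp(-z))A=A+Az-\frac12\omega(z,Az)c$. Hence the restriction map $\Omega\to\f s^*$ becomes
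\[
\Phi:\R^{2d}\to\f s^*,\qquad \Phi(z)(A)=\ell(A)-\tfrac\kappa2\,\omega(z,Az).
\]
By (O1), (O2) and Lemma~\ref{sq}(a), $S$ is square-integrable if and only if $\Phi^{-1}(B)$ is null for every $S$-invariant null Borel set $B\subset\f s^*$.

The differential $d\Phi_z(w)(A)=-\kappa\,\omega(w,Az)$ has rank $\dim\f sz$. If this equals $\dim\f s$ at one point, then the polynomial map $\Phi$ is a submersion almost everywhere, and preimages of null sets are null. Otherwise, by Sard's theorem, $B=\Phi(\R^{2d})$ is an invariant $\sigma$-compact null set, and its preimage is $\R^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{amen}]
Each of the three conditions implies that $G$ is closed, by Lemmas~\ref{sq} and~\ref{proper}. So let $G$ be closed, with shadow $S$. By Lemmas~\ref{proper}--\ref{shadow}, the proper points of $G$ form the open set
\[
W=\{z:\dim\f sz=\dim\f s\}.
\]
Thus (ii) and (iii) are equivalent. By Lemma~\ref{sq}(d) and Proposition~\ref{split}, $G$ is square-integrable if and only if $W\ne\emptyset$. In view of Lemma~\ref{sq}(b), it remains to show that $G$ is not reproducing if it is unimodular and $W\ne\emptyset$.

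Let $K_n$ be an increasing sequence of compact sets whose interiors cover $G$. The closed sets
\[
W_n=\{z:|gz-z|\ge1/n\text{ for all }g\in G\setminus K_n\}
\]
cover $W$. By Baire's theorem, some $W_n$ contains an open ball $B$, which we take of diameter less than $1/n$. Then $gB\cap B=\emptyset$ for $g\notin K_n$. Lemma~\ref{scale} applies to any nonzero $a\ge0$ in $C_c^\infty(B)$.
\end{proof}

\section{Classification when $d=2$}\label{sec:two}
Let $\f g\subset\f{sp}(2,\R)$ be solvable. By Lie's theorem, its nilpotent matrices form an ideal $\f u$ that contains $[\f g,\f g]$. We proceed in three steps.
\begin{enumerate}[a)]
\item We put $\f u$ in canonical form.
\item We classify the possible $\f g/\f u$ under the normalizer of $\f u$.
\item We show that no nonsolvable group is reproducing.
\end{enumerate}
Since $\f u$ is intrinsically attached to $\f g$, steps a) and b) give directly the classification under the whole of $Sp(2,\R)$.

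The nonzero brackets among the basis vectors of $\f n_0=\la X,Y,Z,C\ra$ are $[X,Y]=Z$ and $[X,Z]=2C$. The vectors $X,Y,Z,C$ are eigenvectors of $\ad\f a$, with eigenvalues
\begin{equation}\label{roots}
1-b,\ 2b,\ 1+b,\ 2\quad\text{for }D_b,\qquad\qquad -1,\ 2,\ 1,\ 0\quad\text{for }D_\infty.
\end{equation}
Conjugation by $g(0,\operatorname{diag}(p,q))$ multiplies them by
\begin{equation}\label{diag}
q/p,\quad q^{-2},\quad (pq)^{-1},\quad p^{-2}.
\end{equation}

\subsection{Reduction to canonical form}
\begin{prop}\label{ten}
A nonzero subalgebra $\f u$ of nilpotent matrices that contains no conjugate of $\f n$ is conjugate to exactly one of the ten algebras $\f u$ of Table~\ref{list}.
\end{prop}
\begin{proof}
By Engel's theorem $\exp\f u$ is split, so we may assume that $\f u\subset\f n_0$. If $\f u\subset\f n$, it is a line or a plane of symmetric matrices. As in \cite{I}, Sylvester's law gives rows 1--3 for the lines, and orthogonality for the trace form gives rows 5--7 for the planes.

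Otherwise $\f u$ is spanned by $\f u\cap\f n$ and an element $X+yY+sZ+tC$. The space $\f u\cap\f n$ is invariant under $\ad X$, so it is $0$, $\la C\ra$ or $\la Z,C\ra$. Conjugation by $N$ removes $s$ and $t$, and \eqref{diag} reduces $y$ to $0$ or $1$. For $y=1$ we get rows 4, 8 and 10. For $y=0$ we get $\la X\ra$, $\la X,C\ra$ and row 9. The first two are carried to rows 3 and 7 by $\exp(\frac\pi2R)$.

Rows 4, 8 and 10 are the only ones that contain matrices of rank three. Rows 1--3 are distinguished by the signature, up to sign, of the quadratic form $\omega(z,Az)$ of a generator $A$. Rows 5, 6 and 7 contain respectively zero, two and one lines of matrices of rank one. Together with the dimension, this separates all ten.
\end{proof}

\subsection{Solvable groups}
\begin{prop}\label{solv}
Fix a row of Table~\ref{list}. A solvable algebra $\f g\ne\f u$ whose ideal of nilpotent matrices is $\f u$ is conjugate to exactly one of the algebras $\f u\oplus\f c$ of that row.
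\end{prop}
\begin{proof}
A conjugation between two such algebras normalizes $\f u$. We first find the normalizer $P$ of $\f u$.

In rows 2, 3, 5, 6 and 7, the space $\f u\R^4$ is the Lagrangian $\{x=0\}$. So $P$ consists of the $g(\sigma,h)$ such that $g(0,h)$ normalizes $\f u$. This means that $h\in\R_+O(2)$ in rows 2 and 5, $h$ is monomial in rows 3 and 6, and $h$ is lower triangular in row 7.

In rows 1 and 9 the center of $\f u$ is $\la C\ra$, and $P$ is the stabilizer of the line $C\R^4$. Thus $P=(\R^*\times SL(2,\R))\ltimes\exp\la X,Z,C\ra$. The first factor acts on $\la X,Z\ra$ as $GL^+(2,\R)$. This identifies its Lie algebra with $\f{gl}(2,\R)$, so that $D_0$ is the identity and $\la D_\infty,Y,R\ra=\f{sl}(2,\R)$.

In rows 4, 8 and 10, $P$ preserves the complete flag $\f u^k\R^4$, so $\f p\subset\f a\oplus\f n_0$. The $\f a$-component of an element of $\f p$ has equal eigenvalues on $X$ and $Y$, so it is a multiple of $D_{1/3}$. The brackets give $\f p\cap\f n_0$.

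In every case $\f p/\f u=\f r\ltimes\f v$, where $\f v$ is abelian and is represented by nilpotent matrices. The group $P$ acts on it through $\exp\ad\f v$ and a group $H$ that preserves $\f r$ and $\f v$:
\[
\begin{array}{l|l|l|l}
\text{rows}&\f r&\f v&H\\ \hline
1;\ 9&\f{gl}(2,\R)&\la X,Z\ra;\ 0&GL^+(2,\R)\\
2;\ 5&\la D_1,\Theta\ra&\la C-Y,Z\ra;\ \la C+Y\ra&\R_+O(2)\\
3;\ 6&\f a&\la C,Y\ra;\ \la Z\ra&\text{monomial matrices}\\
7&\f a&\la X,Y\ra&\text{diagonal matrices}\\
4;\ 8;\ 10&\la D_{1/3}\ra&\la C\ra;\ \la Z\ra;\ \la Y\ra&\{\operatorname{diag}(q^3,q):q\ne0\}
\end{array}
\]
The algebra $\f g/\f u$ is abelian and meets $\f v$ trivially. So it is the graph of a linear map $\f t\to\f v$, where $\f t\subset\f r$ is a nonzero abelian subalgebra without nonzero nilpotent elements. The $H$-classes of $\f t$ are as follows.
\begin{itemize}
\item In rows 1 and 9, a line with nonzero trace is spanned by a unique $D_0+A$ with $A\in\f{sl}(2,\R)$. The adjoint orbits of $SL(2,\R)$ give $A=bD_\infty$ with $b\ge0$, or $\pm Y$, or $\beta R$. The traceless lines give $D_\infty$ and $R$. A plane contains $D_0$ and gives $\f a$ or $\la D_0,R\ra$.
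\item In rows 2 and 5, $H$ acts on $\f r$ by changing the sign of $\Theta$. We get $D_1+\alpha\Theta$ with $\alpha\ge0$, $\Theta$ and $\f r$.
\item In rows 3 and 6, $H$ acts on $\f a$ by interchanging $D_0$ and $D_\infty$. We get $D_b$ with $|b|\le1$, and $\f a$.
\item In the other rows $H$ acts trivially on $\f r$.
\end{itemize}

For $D\in\f t$ and $v,w\in\f v$ we have $e^{\ad w}(D+v)=D+v-[D,w]$. If some $D\in\f t$ acts invertibly on $\f v$, we can therefore arrange that $D\in\f g/\f u$. Commutativity then forces $\f g/\f u=\f t$. Inspection shows that in the remaining cases $\f t=\la D\ra$, where $D$ acts semisimply on $\f v$ with a one-dimensional kernel $\la v\ra$. The pairs $(D,v)$ are
\[
(D_1,X)\text{ in rows 1, 7};\quad (D_0,Y)\text{ in rows 3, 7};\quad (\Theta,C+Y)\text{ in row 5};\quad (D_{-1},Z)\text{ in row 6}.
\]
Here $\exp\ad\f v$ carries $\f g/\f u$ to $\la D+sv\ra$ for a unique $s\in\R$. The stabilizer of $\la D\ra$ in $H$ rescales $s$. By \eqref{diag}, the possible factors are the positive numbers for $(D_0,Y)$, and all nonzero numbers for $(D_1,X)$ and $(D_{-1},Z)$. In row 5, scalars and a reflection give all nonzero factors. This yields exactly the entries of the table.
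\end{proof}

\subsection{Nonsolvable groups}
The planes $(x_1,\xi_1)$ and $(x_2,\xi_2)$ give an embedding of $SL(2,\R)\times SL(2,\R)$ in $Sp(2,\R)$. Let $L_1$ be the first factor and $L_2$ the diagonal. Let $L_3=g(0,SL(2,\R))$ and $L_3^+=g(0,GL^+(2,\R))$. Finally, let $L_4$ denote any copy of $SL(2,\R)$ in $Sp(2,\R)$ that acts on $\R^4$ as on binary cubic forms; this representation is symplectic.

\begin{lemma}\label{levi}
A nonsolvable connected Lie subgroup $G$ of $Sp(2,\R)$ contains a conjugate of $N$ or of $L_1$, or else it is conjugate to one of the unimodular groups
\[
SU(2),\quad U(2),\quad L_2,\quad L_2\exp\R\Theta,\quad L_3,\quad L_3^+,\quad L_4,\quad SL(2,\C).
\]
Here $SL(2,\C)$ acts on $\C^2$, with the real part of the determinant as symplectic form.
\end{lemma}
\begin{proof}
The algebra $\f g$ contains a three-dimensional simple algebra $\f l$. The irreducible $\f l$-summands of $\C^4$ have dimensions $2+1+1$, $4$ or $2+2$, since odd-dimensional summands of a symplectic module occur in pairs. In the first case $\f l$ is the symplectic algebra of a nondegenerate plane, so $G$ contains a conjugate of $L_1$. In the second case $\f l\simeq\f{sl}(2,\R)$, because the four-dimensional irreducible module of $\f{su}(2)$ has no real form. The module $\f{sp}(2,\R)/\f l$ is irreducible, so $G$ is $L_4$ or $Sp(2,\R)$.

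In the third case we use $\f{sp}(2,\R)\simeq\f{so}(3,2)=\Lambda^2\R^{3,2}$. Under $\f l$ there is an orthogonal decomposition $\R^{3,2}=V\oplus U$, with $\dim V=3$ and $\f l=\f{so}(V)$. Since $\f g$ is an $\f l$-module containing $\f l$,
\[
\f g=\f{so}(V)\oplus(V\wedge U')\oplus\f t,\qquad U'\subset U,\quad\f t\subset\f{so}(U).
\]
If $U'=U$, then $G=Sp(2,\R)$. If $U'$ is an isotropic line, then $V\wedge U'$ is the abelian nilradical of its stabilizer, which is conjugate to $\f n$. If $U'$ is a nonisotropic line, then $\f t=0$ and $\f g=\f{so}(V\oplus U')$. This gives $SL(2,\R)\times SL(2,\R)$ in signature $(2,2)$ and $SL(2,\C)$ in signature $(3,1)$. If $U'=0$, the signatures $(3,0)$, $(1,2)$ and $(2,1)$ of $V$ give, in this order, the first three pairs of groups in the statement. In each case the signature determines the conjugacy class, by Witt's theorem.
\end{proof}

The restrictions of $\mu$ to $L_1$, $L_2$ and $L_3$ are classical \cite{HT}, and the restriction to $L_4$ is studied in \cite{Zh}. We need only the following facts. For the Plancherel formulas of $SL(2,\R)$ and $SL(2,\C)$, see \cite[Chapter~II]{Kn}.

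\begin{lemma}\label{sl}
The groups $L_1$, $L_2$, $L_3^+$ and $SL(2,\C)$ are not square-integrable. The groups $L_3$ and $L_4$ are square-integrable but not reproducing.
\end{lemma}
\begin{proof}
Write the elements of $SL(2,\R)$ as $k\operatorname{diag}(e^t,e^{-t})k'$, with $k,k'\in SO(2)$ and $t\ge0$. Haar measure is $\sinh(2t)\,dk\,dt\,dk'$.

For $j=1,2$, the normalized Gaussian $\phi$ is a lowest weight vector for $L_j$, so it generates an irreducible subrepresentation. The function $|\la\phi,\mu_g\phi\ra|^2=(\cosh t)^{-j}$ is not integrable. But on a unimodular group all the coefficients of an irreducible subrepresentation of $\infty\lambda$ are in $L^2$. Hence $L_j$ is not square-integrable.

On $L_4$ we have $\det(I+{}^tgg)^{1/2}\ge\|\Lambda^2g\|\ge ce^{4t}$ for some $c>0$, so Proposition~\ref{gauss} applies.

The group $L_3$ acts on $L^2(\R^2)$ by linear substitutions. The Mellin transform in the radial variable decomposes this action as
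\[
\int_\R^\oplus(\pi_{+,i\nu}\oplus\pi_{-,i\nu})\,d\nu,
\]
where $\pi_{\pm,i\nu}$ are the principal series. Their Plancherel densities are proportional to $\nu\tanh(\pi\nu/2)$ and $\nu\coth(\pi\nu/2)$. These are positive for $\nu\ne0$, so $L_3$ is square-integrable. For a unimodular group of type~I, an admissible vector can exist only if the multiplicity function is integrable for the Plancherel measure \cite[Theorem~4.22]{F05}. So $L_3$ is not reproducing. In $L_3^+\simeq\R_+\times L_3$, the character of $\R_+$ on each fiber is determined by $\nu$. The spectral measure is thus carried by a Plancherel null set, and $L_3^+$ is not square-integrable.

The lower triangular subgroup of $SL(2,\C)$ acts on $L^2(\C)$, up to phases, by
\[
f(x)\mapsto|a|^{-1}e^{\pi i\operatorname{Re}(bx^2)}f(x/a),\qquad a\in\C^*,\ b\in\C.
\]
On the even functions, the multiplication operators generate a maximal abelian algebra. Since $\C^*$ acts transitively on $\C^*/\{\pm1\}$, the action on the even functions is irreducible. The even functions are invariant under every $\mu_g$, so they form an irreducible subrepresentation for $SL(2,\C)$. This group has no discrete series, so it is not square-integrable.
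\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\dim\f nz\le2<\dim\f n$ for all $z$. So $N$ has no proper point and is not square-integrable, by Lemma~\ref{rank} and Proposition~\ref{split}. The same is true of $L_1$, by Lemma~\ref{sl} and because all its stabilizers are noncompact. A group that contains a conjugate of $N$ or of $L_1$ therefore satisfies neither (i) nor (ii). The other groups of Lemma~\ref{levi} are unimodular. They are not reproducing, by Lemmas~\ref{sl} and~\ref{sq}(c) and, for the two compact ones, by Theorem~\ref{amen}. None of these groups satisfies (iii), because the algebras of the table are solvable and the three-dimensional $\f u$ are nonabelian.

So let $G$ be solvable, with no conjugate of $N$ in it. Then (i) and (ii) are equivalent by Theorem~\ref{amen}. If $\f u=0$ or $\f u=\f g$, then $G$ is nilpotent, hence unimodular. Otherwise $\f g$ is conjugate to exactly one entry of the table, by Propositions~\ref{ten} and~\ref{solv}. It remains to test (ii) on each entry.

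The group is unimodular if and only if $\ad\f c$ has zero trace on $\f u$. Nilpotent matrices, $\Theta$ and $R$ contribute nothing to this trace. By \eqref{roots}, the trace of $D_b$ in rows 1, 3, 6, 7, 9 is
\[
2,\quad 1+b,\quad 2+2b,\quad 3+b,\quad 4,
\]
and that of $D_\infty$ in rows 1, 7, 9 is $0,1,0$. In the other rows $D_1$ and $D_{1/3}$ have positive trace. So columns A and B are nonunimodular. Column C is unimodular, except for $\f a$ in row 9. That group is split of dimension five, so it has no proper point by Lemma~\ref{rank}.

For an entry of A or B, let $\f s$ be the split algebra obtained by deleting $\Theta$ and $R$, and take $z=(1,1,0,0)$. The annihilator of $z$ in $\f n_0$ is spanned by $Z-Y-C$, which lies in none of the $\f u$. The first coordinate vanishes on $\f n_0z$ and on $D_\infty z$, but not on $D_bz$. Moreover $D_\infty\in\f s$ only in rows with $\f u\subset\f n$, where the second coordinate vanishes on $\f uz$ but not on $D_\infty z$. Hence $\dim\f sz=\dim\f s$, and $z$ is proper for $S$. If $\Theta$ or $R$ occurs, it generates a circle $K$ that normalizes $S$, and $G$ is either $SK$ or the graph of a continuous homomorphism $S\to K$. Thus $G$ is closed in $SK$, and $z$ is proper for $G$ by Lemma~\ref{proper}. This proves that (ii) and (iii) are equivalent.

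The algebras of column A are of the form $\Sigma\oplus\f h$, with $\Sigma=\f u\cap\f n$ and $\f h$ block diagonal, so they belong to $\cE$. Suppose that a conjugate of an algebra of column B had this form. Then $\f u$ would be spanned by matrices of square zero. This fails in rows 4, 8 and 10, where such matrices lie in $\la Z,C\ra$. Also, every coset of $\f u$ in $\f g$ would contain a conjugate of some $\operatorname{diag}(A,-{}^tA)$. Such a matrix has no simple nonzero imaginary eigenvalue, which excludes the entries that involve $R$. It is semisimple if its eigenvalues are $\pm1,0,0$. The elements of $D_0\pm Y+\f u$ have these eigenvalues, but they induce a nonzero nilpotent map on $\ell^\perp/\ell$, where $\ell=C\R^4$. This excludes the remaining entries.
\end{proof}

\begin{remark}
The same eigenvalue argument shows that the reproducing groups involving $R$ cannot be conjugated into $Q$. The other eleven classes of column B lie in $Q$. The entry $\la D_0,R\ra$ of row 9 is the only reproducing group of dimension five. This is the extremal dimension $d^2+1$ found in \cite{CDNT10} under a stronger admissibility condition.
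\end{remark}

\section{Higher dimensions}\label{sec:high}
\begin{proof}[Proof of Theorem~\ref{conj}]
(a) The group $G$ is closed, square-integrable and nonunimodular. Its shadow $S$ is then reproducing by Lemma~\ref{sq}(b),(d). Being split, $S$ is conjugate to a subgroup of $Q$, and Lemma~\ref{shadow} gives the extension. For $d=2$ all connected reproducing groups are solvable, by Theorem~\ref{main}. For $d=1$ the only nonamenable connected subgroup is $SL(2,\R)$. It is not square-integrable, because $\mu|_{L_1}$ is a multiple of its metaplectic representation.

Now let $d\ge3$ and put
\[
B=\{g(uI,aI):u\in\R,\ a>0\}\subset Sp(d-2,\R).
\]
This group is split and nonunimodular, and every point with $x\ne0$ is proper for it. In particular it is square-integrable. Consider the closed connected nonunimodular groups
\[
G_j=L_j\times B\subset Sp(2,\R)\times Sp(d-2,\R)\subset Sp(d,\R),\qquad j=2,3,4.
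\]
The representation $\mu|_{G_j}$ is the outer tensor product of $\mu|_{L_j}$ and $\mu|_B$, and a tensor product of Bessel vectors is a Bessel vector. By Lemmas~\ref{sl} and~\ref{sq}(b), $G_3$ and $G_4$ are reproducing. The restriction of $\mu$ to $L_2\times\{I\}$ is a multiple of $\mu|_{L_2}$. By Lemmas~\ref{sl} and~\ref{sq}, $G_2$ is not reproducing.

(b) We take $G_4$. A continuous homomorphism of $SL(2,\R)$ into a compact group is trivial. So if one closed group is a compact extension of another and either of them contains a conjugate of $L_4\times\{I\}$, then both do. Every term of a chain that starts at $G_4$ therefore contains such a conjugate. A subspace invariant under $L_4\times\{I\}$ either contains the irreducible symplectic summand $\R^4$ or lies in $\R^{2d-4}$. In neither case is it Lagrangian, whereas $Q$ preserves a Lagrangian.

(c) We take $G_2$ and $G_3$. The standard module of $SL(2,\R)$ is self-dual, so both $L_2$ and $L_3$ act on $\R^4$ as on $\R^2\oplus\R^2$. Hence $G_2$ and $G_3$ are conjugate in $GL(2d,\R)$. A pair of independent vectors in $\R^2$ is a proper point for $SL(2,\R)$, so both groups have proper points.
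\end{proof}

\begin{remark}
The meaning of ``extension by a compact factor'' is left open in \cite{I}. In (a) it is necessary to enlarge $G$ first if one stays among connected groups. Indeed, the group with Lie algebra $\la C,D_0+\beta R\ra$ is reproducing and has no conjugate in $Q$. Being isomorphic to the $ax+b$ group, it is not a compact extension of a smaller connected group. Part (b) shows that for $d\ge3$ no finite number of such enlargements and reductions is enough.
\end{remark}

\appendix
\section{Admissible vectors for nonunimodular groups}
The following result is due to F\"uhr \cite{F02,F05} when $\lambda$ is of type~I. Closed connected linear groups need not have this property, so we include a proof for the general case.

\begin{prop}\label{app}
Let $G$ be a second countable, nonunimodular, locally compact group. Every subrepresentation of $\infty\lambda$ has an admissible vector.
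\end{prop}
\begin{proof}
Let $\cR$ be the commutant of $\lambda(G)$. For $\eta\in L^2(G)$ put $V_\eta F(g)=\la F,\lambda_g\eta\ra$. The Plancherel weight $\varphi$ on $\cR$ is faithful, normal and semifinite. It satisfies $\varphi(xx^*)=\|\eta\|^2$ if $x=V_\eta$, and $\varphi(xx^*)=\infty$ if $x\in\cR$ is not of this form \cite[Chapter~VII]{Ta}. In particular, a projection $p$ of finite weight equals some $V_\eta$, and then $p\eta$ is admissible for $pL^2(G)$.

It suffices to find a properly infinite projection $p$ with central support $I$ and finite weight. Indeed, the representation on $pL^2(G)$ is then quasi-equivalent to $\lambda$ and of infinite multiplicity, so it is equivalent to $\infty\lambda$. Admissible vectors pass to subrepresentations by projection.

Choose $h\in G$ at which the modular function has a value $c<1$. The formula $uF(g)=c^{1/2}F(gh)$ defines a unitary $u\in\cR$ with $uV_\eta=V_{c^{1/2}\lambda_h\eta}$. Hence
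\begin{equation}\label{mod}
\varphi(uxu^*)=c\,\varphi(x),\qquad x\ge0.
\end{equation}

We claim that every nonzero central projection $e$ dominates a nonzero, properly infinite projection of finite weight. If $\cR e$ has a summand of type~III, any nonzero projection of finite weight in that summand will do. Otherwise $\cR e$ has a faithful normal semifinite trace $\tau$. By \cite{PT}, $\varphi=\tau(k\,\cdot)$ on $\cR e$ for a unique positive injective operator $k$ affiliated with $\cR e$. By \eqref{mod}, $u^*ku=ck$. The spectral projections $e_n=1_{(c^{n+1},c^n]}(k)$, $n\in\mathbb Z$, therefore satisfy $e_n=u^ne_0u^{-n}$. Their sum is $e$, so $e_0\ne0$. Take a nonzero projection $q\le e_0$ with $\tau(q)<\infty$. Then $\sum_{n\ge0}u^nqu^{-n}$ is a sum of infinitely many equivalent orthogonal projections, and its weight is at most $\tau(q)/(1-c)$. This proves the claim.

Take a maximal family of such projections $p_j$ with mutually orthogonal central supports. It is countable, and by the claim the central supports add up to $I$. After conjugating each $p_j$ by a power of $u$, we may assume that $\varphi(p_j)\le2^{-j}$. Then $p=\sum_jp_j$ has the required properties.
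\end{proof}

\end{document}
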